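\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,array}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Cons}[equation]{Construction}
\theoremstyle{definition}
\newtheorem*{Org*}{Organization}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\MM}{\cat M}
\newcommand{\NN}{\cat N}
\newcommand{\GG}{\mathbb G}
\newcommand{\JJ}{\mathbb J}
\newcommand{\Unit}{\mathbf{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\leta}{{}^{\ell}\eta}
\newcommand{\leps}{{}^{\ell}\varepsilon}
\newcommand{\reta}{{}^{r\!}\eta}
\newcommand{\reps}{{}^{r\!}\varepsilon}
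\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Rp}{\mathrm{Rp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Green 2-functors via biproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, direct proofs of the main theorems on Green 2-functors \cite{Del22}: the projection formulas, the central Frobenius structure on an induced unit, tensor monadicity and decategorification. We treat an induced object as a biproduct, with one injection and one projection, and check each identity by composing it with one of the two.
\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------------

Green 2-functors were defined by Dell'Ambrogio \cite{Del22} as the multiplicative version of Mackey 2-functors \cite{BD20}. They describe additive tensor categories, such as those of representations or of equivariant spectra, which depend on a finite group and are linked by restriction and induction. The purpose of this note is to reprove the main results \cite[Thms.\,1.1--1.4]{Del22}, in full generality, by elementary means.

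In its basic form, a Green 2-functor $\MM$ attaches a monoidal additive category $\MM(G)$ to each finite groupoid~$G$. Restriction $i^*$ along a faithful $i\colon H\to G$ is strong monoidal and has a two-sided adjoint~$i_*$ satisfying base change. The external product $\MM(G)\times\MM(G')\to\MM(G\times G')$ is required to commute with these adjoints in each variable.

Our method is to keep track of just two of the four units and counits, namely
\[
Y\xrightarrow{\ s\ } i^*i_*Y\xrightarrow{\ p\ } Y .
\]
They behave like the injections and projections of a direct sum. A map out of $i_*Y$ is determined by its composite with~$s$, and a map into $i_*Y$ by its composite with~$p$. Moreover, for $f\colon i_*Y\to i_*Y'$ and $g\colon Y\to Y'$ we have the \emph{exchange rule}
\[
i^*f\circ s=s\circ g\quad\Longleftrightarrow\quad p\circ i^*f=g\circ p ,
\]
because both sides say that $f=i_*g$. (A matrix can be recognized as diagonal from its columns or from its rows.) This rule carries information from one adjunction to the other, which is the step where the earlier proofs call on more theory. The analogy with direct sums is of course not new: it underlies ambidexterity \cite{HL13} and parametrized semiadditivity \cite{CLL23}.
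\begin{center}$*\;*\;*$\end{center}

We now state the results, all due to Dell'Ambrogio, and compare the proofs. Let $\MM$ be a Green 2-functor and let $i\colon H\to G$ be faithful.

\begin{Thm}[Projection formulas; Theorem~\ref{Thm:proj}]
For $X\in\MM(G)$ and $Y\in\MM(H)$, the two adjunctions yield mutually inverse maps
\[
i_*(i^*X\otimes Y)\rightleftarrows X\otimes i_*Y
\qquad\text{and}\qquad
i_*(Y\otimes i^*X)\rightleftarrows i_*Y\otimes X .
\]
In fact, an arbitrary pairing of Mackey 2-functors satisfies these formulas exactly when its external form commutes with induction in each variable.
\end{Thm}

As in \cite{Del22}, we pass between external and internal products by two pullback squares. This device is classical; see \cite{Shu08} and \cite[\S2]{PS12}. It gives invertibility only. The finer fact that the two maps are \emph{inverse to each other} is derived in \cite{Del22} from \cite[Prop.\,6.3.1]{BD20}, applied to auxiliary Mackey 2-functors built from tensor products of additive categories. We prove it from the axioms, in two short lemmas which never leave the given categories and need no products of groupoids.

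\begin{Thm}[Frobenius structure; Theorems~\ref{Thm:Frob} and~\ref{Thm:center}]
Inducing the tensor unit $\Unit$ of $\MM(H)$ gives a special Frobenius algebra $A=i_*\Unit$ in $\MM(G)$. With its canonical half-braiding, $A$ is a commutative special Frobenius algebra in the monoidal center.
\end{Thm}

In \cite{Del22} the Frobenius relation is transported from the monad $i_*i^*$ by means of \cite[Lem.\,2.8]{BDS15}, and centrality comes from the theory of Hopf monads \cite[Thm.\,6.6]{BLV11}. The closest later work is by Flake, Laugwitz and Posur \cite{FLP24a,FLP24b}. They lift $i_*$ to a Frobenius monoidal functor between the centers, using adjunctions in bicategories of module and bimodule categories. (See also \cite{Bal17} and \cite{San22} for results under other hypotheses.) We need none of these tools. After one use of the exchange rule, the Frobenius relation is the single computation~\eqref{eq:Frob-proof}, and each axiom for the half-braiding is a substitution.

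\begin{Thm}[Tensor monadicity; Theorem~\ref{Thm:monadic}]
If $\MM(H)$ is idempotent complete, then $i_*$ identifies it with the category of $A$-modules in $\MM(G)$, and also with that of $A$-comodules. For braided $\MM$, these equivalences are braided monoidal.
\end{Thm}

\begin{Thm}[Decategorification; Theorem~\ref{Thm:decat}]
Ordinary Green functors are obtained from: \textup{(a)} the Grothendieck rings of~$\MM$, if its values are essentially small; \textup{(b)} the endomorphism rings of a coherent family of objects in any Mackey 2-functor; \textup{(c)} the convolution rings of maps from a coherent family of comonoids in $\MM$ to a coherent family of monoids.
\end{Thm}

The first of these two is proved without quoting a monadicity theorem. In the second, parts (a) and (b) were already immediate in \cite{Del22} and we argue in the same way; for part (c), a formula for transfers replaces the diagram chases.

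\begin{Org*}
Section~\ref{sec:ind} fixes the hypotheses, which are the general ones of \cite{Del22}, and records four rules for induced objects. The projection formulas are proved in Section~\ref{sec:proj}. Sections~\ref{sec:Frob}--\ref{sec:monadic} draw their consequences for a single~$i$, and Section~\ref{sec:decat} deals with ordinary Green functors. We take definitions from \cite{Del22} but use none of its results.
\end{Org*}

%------------------------------------------------------------------------------
\section{Induced objects as biproducts}
\label{sec:ind}
%------------------------------------------------------------------------------

We begin by restating the axioms of Mackey 2-functors in terms of $s$ and~$p$.

\begin{Hyp}\label{Hyp:main}
Let $(\GG;\JJ)$ be a spannable pair \cite[Hyp.\,2.1]{Del22}, for instance finite groupoids and faithful functors. What we use is that $\GG$ is a $(2,1)$-category, that $\JJ$ is a class of 1-cells containing the equivalences and closed under composition and isomorphism, and that each $i\in\JJ$ has a pseudopullback $q\in\JJ$ along any~$u$:
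\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R=18pt{
P\ar[r]^-{v}\ar[d]_{q}\ar@{}[dr]|{\cong} & H\ar[d]^{i}\\
K\ar[r]_-{u} & G
}}
\end{equation}
These are the \emph{Mackey squares}. The pair is \emph{Cartesian} if $\GG$ has finite products and $\JJ$ is closed under them.

A \emph{Mackey 2-functor} $\MM$ is a contravariant 2-functor from $\GG$ to additive categories (possibly linear over a commutative ring) which turns finite coproducts into products. For each $i\in\JJ$ it comes with adjunctions $(i_*\dashv i^*,\leta,\leps)$ and $(i^*\dashv i_*,\reta,\reps)$ such that:
\begin{enumerate}[\rm(R1)]
\item $\reps\circ\leta$ is the identity.
\item For each Mackey square, the base-change maps $q_*v^*\to u^*i_*$ and $u^*i_*\to q_*v^*$, given by the left and by the right adjunctions, are mutually inverse.
\item For composable $i,j\in\JJ$, the comparison maps $(ij)_*\to i_*j_*$ and $i_*j_*\to(ij)_*$, given by the left and by the right adjunctions, are mutually inverse.
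\end{enumerate}
These conditions belong to the standing assumption \cite[Hyp.\,2.9]{Del22} that Mackey 2-functors are \emph{rectified}. For groupoids and faithful functors they can always be arranged \cite[Thm.\,1.2.1]{BD20}.
\end{Hyp}

\begin{Not}
Identity maps are written~$1$. We omit from formulas the associators and unitors, the constraints making restriction commute with products, and the isomorphisms induced by the structural 2-cells of products and Mackey squares. All of these are natural and are compatible with restriction and with products. Passing to opposite categories preserves Hypothesis~\ref{Hyp:main} and swaps the two adjunctions; this is what we mean by \emph{duality}.
\end{Not}

\begin{Def}\label{Def:ind}
Let $i\colon H\to G$ be in $\JJ$ and $Y\in\MM(H)$. Consider triples $(Z,s,p)$ with $Z\in\MM(G)$, $s\colon Y\to i^*Z$ and $p\colon i^*Z\to Y$. Such a triple is an \emph{induction of $Y$ along $i$} if it is isomorphic to the \emph{standard} one $(i_*Y,\leta,\reps)$. That is, there is an isomorphism $\varphi\colon i_*Y\to Z$ with $i^*\varphi\circ\leta=s$ and $p\circ i^*\varphi=\reps$.

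We call $s$ \emph{universal} if $f\mapsto i^*f\circ s$ is a bijection $\Hom(Z,X)\to\Hom(Y,i^*X)$ for all~$X$, and dually for~$p$. In an induction, both $s$ and $p$ are universal.
\end{Def}

\begin{Rem}\label{Rem:dictionary}
The transpose $s^\flat=\leps\circ i_*s\colon i_*Y\to Z$ is the only map with $i^*s^\flat\circ\leta=s$. Likewise $p^\sharp=i_*p\circ\reta\colon Z\to i_*Y$ is the only map with $\reps\circ i^*p^\sharp=p$. Therefore
\[
(Z,s,p)\text{ is an induction}\quad\Longleftrightarrow\quad s^\flat\text{ and }p^\sharp\text{ are mutually inverse.}
\]
Also, $s$ is universal if and only if $s^\flat$ is invertible, in which case $s$ belongs to a unique induction $(Z,s,p')$. Dually for~$p$.
\end{Rem}

\begin{Lem}\label{Lem:rules}
Let $(Z,s,p)$ be an induction of $Y$ along~$i$.
\begin{enumerate}[\rm(a)]
\item \emph{Splitting:} $ps=1$.
\item \emph{Exchange:} If $(Z',s',p')$ is an induction of $Y'$ along $i$, then for $f\colon Z\to Z'$ and $g\colon Y\to Y'$ we have $i^*f\circ s=s'g$ if and only if $p'\circ i^*f=gp$.
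\item \emph{Base change:} For a Mackey square \eqref{eq:square}, the triple $(u^*Z,v^*s,v^*p)$ is an induction of $v^*Y$ along~$q$.
\item \emph{Stages:} If $(Y,s',p')$ is an induction of $W$ along $j$, then $(Z,\,j^*s\circ s',\,p'\circ j^*p)$ is an induction of $W$ along~$ij$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that the given inductions are standard. Then (a) is~(R1). Both equations in (b) say that $f=i_*g$, since $\leta$ and $\reps$ are natural and universal. In (c) and~(d), the two transposes are by definition the maps in (R2) and~(R3).
\end{proof}

%------------------------------------------------------------------------------
\section{Pairings and projection formulas}
\label{sec:proj}
%------------------------------------------------------------------------------

Let $\MM,\NN,\cat L$ be Mackey 2-functors. Fix a \emph{pairing}, that is, a family of bilinear functors $\odot\colon\MM(G)\times\NN(G)\to\cat L(G)$ pseudonatural in~$G$.

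\begin{Rec}
For $i\in\JJ$, the \emph{projection maps} of \cite[Def.\,6.1]{Del22} are the transposes
\begin{align*}
\Lp^1=(1\odot\leta)^\flat&\colon i_*(i^*X\odot Y)\to X\odot i_*Y, &\Rp^1&=(1\odot\reps)^\sharp,\\
\Lp^2=(\leta\odot1)^\flat&\colon i_*(Y\odot i^*X)\to i_*Y\odot X, &\Rp^2&=(\reps\odot1)^\sharp .
\end{align*}
The \emph{projection formulas} assert that $\Lp^k$ and $\Rp^k$ are mutually inverse for $k=1,2$. By Remark~\ref{Rem:dictionary}, this says that \emph{$X\odot-$ and $-\odot X$ take inductions to inductions}.

If $(\GG;\JJ)$ is Cartesian, the \emph{external} pairing is $X\boxdot X'=\pr_1^*X\odot\pr_2^*X'$, and one recovers $\odot$ by restricting along the diagonal $\Delta\colon G\to G\times G$. (Every external pairing arises this way, because $(\pr_1\times\pr_2)\Delta=\Id$.) Its \emph{left and right mates} at $i,j\in\JJ$ are the maps $(\leta\boxdot\leta)^\flat$ and $(\reps\boxdot\reps)^\sharp$ between $(i\times j)_*(Y\boxdot Y')$ and $i_*Y\boxdot j_*Y'$.
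\end{Rec}

\begin{Thm}[Projection formulas]\label{Thm:proj}
For any spannable pair, any $i\in\JJ$ and $k=1,2$, the maps $\Lp^k$ and $\Rp^k$ are mutually inverse as soon as one of them is invertible. If the pair is Cartesian, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item The left mate of $\boxdot$ is invertible whenever $i$ or $j$ is an identity.
\item The projection formulas hold for all $i\in\JJ$.
\item The left and right mates of $\boxdot$ are mutually inverse for all $i,j\in\JJ$.
\end{enumerate}
The same holds with right mates in~\textup{(1)}.
\end{Thm}

We need two lemmas. The first generalizes the fact that the projector onto one summand of a direct sum is a diagonal matrix.

\begin{Lem}\label{Lem:section}
Let $q\colon P\to H$ in $\JJ$ have a section $d$, and let $(Z,s,p)$ be an induction of $W$ along~$q$. Then $q^*d^*(sp)\circ s=sc$ for some $c\colon W\to W$ with $d^*c=1$.
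\end{Lem}

\begin{proof}
Put $\theta=q^*d^*(sp)\circ s$ and $c=p\theta$. We may use standard inductions, so that $s,p,\theta,c$ are natural in~$W$. From $d^*q^*=\Id$ and $ps=1$ we get $d^*\theta=d^*s$ and $d^*c=1$. For any $f\colon W\to W'$, naturality gives
\[
\theta f=q^*d^*(sfp)\circ s\qquad\text{and}\qquad fc=cf=p\,\theta f .
\]
So $\theta f$ and $fc$ depend only on $d^*f$. The former yields $\theta=\theta c$, since $d^*c=1$. The latter yields $\theta c=sc$, since $d^*\theta=d^*s$.
\end{proof}

\begin{Lem}\label{Lem:two-sided}
Let $X\in\MM(G)$ and let $(Z,s,p)$ be an induction in $\NN$ along $i\colon H\to G$. If $1\odot s$ or $1\odot p$ is universal, then $(X\odot Z,1\odot s,1\odot p)$ is an induction.
\end{Lem}

\begin{proof}
By duality we may suppose that $1\odot s$ is universal, so it belongs to an induction $(X\odot Z,1\odot s,p')$. We must show that $p'=1\odot p$. Take the Mackey square \eqref{eq:square} with $u=i$. Its diagonal $d\colon H\to P$ is a section of both $v$ and~$q$, on which the 2-cell of the square becomes the identity. Lemma~\ref{Lem:section}, applied to the base change $(i^*Z,v^*s,v^*p)$, gives
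\[
q^*(sp)\circ v^*s=v^*s\circ c\qquad\text{with }d^*c=1 .
\]
Apply $1\odot-$ to this equation, then use the exchange rule for the base change of $(X\odot Z,1\odot s,p')$. The result is
\[
v^*p'\circ q^*(1\odot sp)=(1\odot c)\circ v^*p' .
\]
Restricting along $d$ gives $p'(1\odot s)(1\odot p)=p'$. As $p'(1\odot s)=1$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:proj}]
The first claim is Lemma~\ref{Lem:two-sided} and its mirror image in the other variable. Suppose now that the pair is Cartesian, and consider
\[
\xymatrix@R=18pt@C=34pt{
H\ar[r]^-{(i,\Id)}\ar[d]_{i} & G\times H\ar[r]^-{\pr_2}\ar[d]^{\Id\times i} & H\ar[d]^{i}\\
G\ar[r]_-{\Delta} & G\times G\ar[r]_-{\pr_2} & G .
}
\]
The right square is a Mackey square, and remains so with any object as first factor. Both rows compose to identities, so the left square is a Mackey square by cancellation.

(1)$\Rightarrow$(2). The unit $\leta$ along an identity is invertible, so (1) implies that $1_X\boxdot\leta$ is universal along $\Id\times i$. It therefore belongs to an induction. By base change along the left square, its restriction $1\odot\leta$ is universal along~$i$. Now apply Lemma~\ref{Lem:two-sided}. The other variable is symmetric.

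(2)$\Rightarrow$(3). Let $(Z,s,p)$ and $(Z',s',p')$ be inductions of $Y$ along $i$ and of $Y'$ along~$j$. By base change along $\pr_2$ and~(2), the triple $(Z\boxdot Z',1\boxdot s',1\boxdot p')$ is an induction of $Z\boxdot Y'$ along $\Id\times j$. Similarly $(Z\boxdot Y',s\boxdot1,p\boxdot1)$ is an induction of $Y\boxdot Y'$ along $i\times\Id$. By stages, $(Z\boxdot Z',s\boxdot s',p\boxdot p')$ is an induction along $i\times j$. This is~(3).

Finally (3)$\Rightarrow$(1) is trivial, and the last sentence follows by duality.
\end{proof}

\begin{Def}
A pairing satisfying (1)--(3) is a \emph{bimorphism}. A \emph{(braided) Green 2-functor} is a Mackey 2-functor lifted to (braided) monoidal categories, strong monoidal functors and monoidal transformations, whose tensor product is a bimorphism. If $(\GG;\JJ)$ is not Cartesian one requires (2) instead. See \cite[Defs.\,5.4 and~6.13]{Del22}.
\end{Def}

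%------------------------------------------------------------------------------
\section{The Frobenius relation}
\label{sec:Frob}
%------------------------------------------------------------------------------

In Sections~\ref{sec:Frob}--\ref{sec:monadic} we fix a Green 2-functor $\MM$ and $i\colon H\to G$ in~$\JJ$. We only use (R1) and the projection formulas for this one~$i$, so the results hold for any monoidal functor with these properties, as in \cite[Rem.\,6.14]{Del22}. By coherence \cite[\S1]{JS93}, the two monoidal categories and the functor $i^*$ may be assumed strict.

\begin{Not}\label{Not:test}
Write $\bar X=i^*X$ and $\bar f=i^*f$, as well as $s=\leta$, $p=\reps$ and $A=i_*\Unit$. By the projection formulas,
\[
(X\otimes i_*Y\otimes X',\ 1\otimes s\otimes1,\ 1\otimes p\otimes1)
\]
is always an induction. Hence a map $f$ out of this object is determined by $\bar f\circ(1\otimes s\otimes1)$, and a map $f$ into it by $(1\otimes p\otimes1)\circ\bar f$. We call this \emph{testing} $f$ with $1\otimes s\otimes1$, respectively with $1\otimes p\otimes1$.
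\end{Not}

\begin{Cons}
The usual lax and colax structures on $i_*$ \cite{Kel74} consist of the maps
\[
\mu_{Y,Y'}\colon i_*Y\otimes i_*Y'\to i_*(Y\otimes Y'),\qquad
\delta_{Y,Y'}\colon i_*(Y\otimes Y')\to i_*Y\otimes i_*Y',
\]
$\iota\colon\Unit\to A$ and $\epsilon\colon A\to\Unit$ determined by
\begin{equation}\label{eq:structure}
p\,\bar\mu=p\otimes p,\qquad p\,\bar\iota=1,\qquad\bar\delta\,s=s\otimes s,\qquad\bar\epsilon\,s=1 .
\end{equation}
Tested with $p$, both $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ give $p\otimes p\otimes p$, while $\mu(\iota\otimes1)$ and $\mu(1\otimes\iota)$ give~$p$. So $\mu$ is associative with unit~$\iota$, and dually $\delta$ is coassociative with counit~$\epsilon$. For $Y=Y'=\Unit$, this is the canonical monoid and comonoid structure on~$A$.
\end{Cons}

\begin{Thm}\label{Thm:Frob}
For all objects of $\MM(H)$ as subscripts, we have
\[
\mu\delta=1,\qquad(\mu\otimes1)(1\otimes\delta)=\delta\mu,\qquad(1\otimes\mu)(\delta\otimes1)=\delta\mu .
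\]
In particular, $(A,\mu,\iota,\delta,\epsilon)$ is a special Frobenius algebra.
\end{Thm}

\begin{proof}
The object $i_*Y\otimes i_*Y'$ is an induction in two ways, one for each factor. Since $p\,\bar\mu=(1\otimes p)(p\otimes1)=(p\otimes1)(1\otimes p)$, the exchange rule gives
\begin{equation}\label{eq:mixed}
\bar\mu(s\otimes1)=s(1\otimes p)\qquad\text{and}\qquad\bar\mu(1\otimes s)=s(p\otimes1).
\end{equation}
Therefore $\bar\mu\bar\delta s=\bar\mu(s\otimes s)=s(1\otimes ps)=s$, which proves $\mu\delta=1$. The second identity is between maps $i_*Y\otimes i_*(Y'\otimes Y'')\to i_*(Y\otimes Y')\otimes i_*Y''$. Test it with $1\otimes s$:
\begin{equation}\label{eq:Frob-proof}
\begin{aligned}
(\bar\mu\otimes1)(1\otimes\bar\delta)(1\otimes s)
&=(\bar\mu\otimes1)(1\otimes s\otimes s)=(s\otimes s)(p\otimes1\otimes1)\\
&=\bar\delta\,s\,(p\otimes1\otimes1)=\bar\delta\bar\mu(1\otimes s).
\end{aligned}
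\end{equation}
The third identity is dual to the second.
\end{proof}

\begin{Rem}
Computation \eqref{eq:Frob-proof} and its dual use neither (R1) nor the second projection formula. They thus also reprove \cite[Thm.\,A]{FLP24b}: one pair of mutually inverse projection maps makes $i_*$ a Frobenius monoidal functor.
\end{Rem}

%------------------------------------------------------------------------------
\section{The half-braiding}
\label{sec:center}
%------------------------------------------------------------------------------

We next lift $A$ to the monoidal center of $\MM(G)$. An object of the center is an object together with a \emph{half-braiding}, that is, isomorphisms $\sigma_X$ as in the first two rows of the table below. Its morphisms are the maps commuting with the half-braidings.

\begin{Cons}
For $X\in\MM(G)$, each of $A\otimes X$, $i_*\bar X$ and $X\otimes A$ is an induction of~$\bar X$, and the projection maps are the isomorphisms between them. Hence the isomorphism $\sigma_X=\Lp^1\circ\Rp^2\colon A\otimes X\to X\otimes A$ satisfies
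\begin{equation}\label{eq:sigma}
\bar\sigma_X(s\otimes1)=1\otimes s\qquad\text{and}\qquad(1\otimes p)\,\bar\sigma_X=p\otimes1 .
\end{equation}
\end{Cons}

\begin{Thm}\label{Thm:center}
With the above notation:
\begin{enumerate}[\rm(1)]
\item $\sigma$ is a half-braiding. If $\MM$ has a braiding $\beta$, then $\sigma_X=\beta_{A,X}=\beta_{X,A}^{-1}$.
\item $(A,\sigma)$ is a commutative special Frobenius algebra in the center of $\MM(G)$.
\item $\Rp^2\colon A\otimes-\to i_*i^*$ and $\Rp^1\colon-\otimes A\to i_*i^*$ are isomorphisms of lax monoidal functors, of colax monoidal functors, of monads and of comonads.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $\sigma^{(2)}_X=(\sigma_X\otimes1)(1\otimes\sigma_X)$; this will be the half-braiding of $A\otimes A$. In each row below, substituting \eqref{eq:structure} and \eqref{eq:sigma} shows that the two sides have the same test value.
\[
\renewcommand{\arraystretch}{1.25}
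\begin{array}{r@{\;=\;}l|c|c}
\multicolumn{2}{c|}{\text{identity}} & \text{tested with} & \text{value}\\ \hline
(f\otimes1)\sigma_X & \sigma_{X'}(1\otimes f) & s\otimes1 & \bar f\otimes s\\
\sigma_{X\otimes X'} & (1\otimes\sigma_{X'})(\sigma_X\otimes1) & s\otimes1\otimes1 & 1\otimes1\otimes s\\ \hline
\sigma_X(\mu\otimes1) & (1\otimes\mu)\sigma^{(2)}_X & 1\otimes p & p\otimes p\otimes1\\
\sigma_X(\iota\otimes1) & 1\otimes\iota & 1\otimes p & 1\\
(1\otimes\delta)\sigma_X & \sigma^{(2)}_X(\delta\otimes1) & s\otimes1 & 1\otimes s\otimes s\\
(1\otimes\epsilon)\sigma_X & \epsilon\otimes1 & s\otimes1 & 1\\ \hline
\mu\,\sigma_A & \mu & p & p\otimes p\\
\sigma_A\,\delta & \delta & s & s\otimes s
\end{array}
\]
The first block, where $f\colon X\to X'$ is arbitrary, says that $\sigma$ is a half-braiding. The second says that $\mu,\iota,\delta,\epsilon$ are morphisms of the center, and the third that $A$ is commutative and cocommutative there. If $\MM$ is braided, then $i^*$ preserves $\beta$. By naturality of $\beta$ in $\MM(H)$, both $\beta_{A,X}$ and $\beta_{X,A}^{-1}$ then give $1\otimes s$ when tested with $s\otimes1$. With Theorem~\ref{Thm:Frob}, this proves (1) and~(2).

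For (3), let $T$ be one of $A\otimes-$, $i_*i^*$ and $-\otimes A$. Let $t_X\colon\overline{TX}\to\bar X$ be the universal map $p\otimes1$, $p$ or $1\otimes p$, respectively. The lax and monad structures of $T$ consist of maps
\[
TX\otimes TX'\to T(X\otimes X'),\qquad\Unit\to T\Unit,\qquad TTX\to TX,\qquad X\to TX .
\]
For $i_*i^*$ they are $\mu$, $\iota$, $i_*p$ and $\reta$. For $A\otimes-$ they are $(\mu\otimes1\otimes1)(1\otimes\sigma_X^{-1}\otimes1)$, $\iota$, $\mu\otimes1$ and $\iota\otimes1$, and symmetrically for $-\otimes A$. In all three cases, testing with $t$ gives $t_X\otimes t_{X'}$, $1$, $t_Xt_{TX}$ and~$1$. The projection maps preserve $t$, hence they preserve this structure. The colax and comonad statements are dual.
\end{proof}

%------------------------------------------------------------------------------
\section{Modules and comodules}
\label{sec:monadic}
%------------------------------------------------------------------------------

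Tensor monadicity now follows from two familiar observations. Modules over a separable algebra are retracts of free ones, as exploited in \cite{BDS15}. And the relations of Theorem~\ref{Thm:Frob} are those of a split coequalizer, as in \cite{Szl05}.

\begin{Thm}\label{Thm:monadic}
Suppose that $\MM(H)$ is idempotent complete. Then
\[
Y\mapsto(i_*Y,\mu_{\Unit,Y})\qquad\text{and}\qquad Y\mapsto(i_*Y,\delta_{\Unit,Y})
\]
are equivalences from $\MM(H)$ to the categories of left $A$-modules and of left $A$-comodules in $\MM(G)$. They turn $i^*\dashv i_*$ into the free--forgetful adjunction and $i_*\dashv i^*$ into the forgetful--cofree adjunction, respectively. If $\MM$ is braided, they are braided monoidal for the \textup{(}co\textup{)}tensor product over~$A$.
\end{Thm}

\begin{proof}
By duality it suffices to treat the first functor, which we call~$E$. It is faithful because $g=p\circ\overline{i_*g}\circ s$. Let $f\colon EY\to EY'$ be $A$-linear. Testing $f\mu=\mu(1\otimes f)$ with $s\otimes1$ gives $\bar fsp=sp\bar f$, by~\eqref{eq:mixed}. Hence $\bar fs=s(p\bar fs)$, that is, $f=i_*(p\bar fs)$. So $E$ is full.

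The isomorphism $\Rp^2\colon A\otimes X\to E\bar X$ is $A$-linear, since $\Rp^2(\mu\otimes1)$ and $\mu(1\otimes\Rp^2)$ both give $p\otimes p\otimes1$ when tested with~$p$. It takes $\iota\otimes1$ to $\reta$, so it matches the two adjunctions. For any module $(X,\rho)$, the map $\tau=(1\otimes\rho)(\delta\iota\otimes1)$ is an $A$-linear section of $\rho\colon A\otimes X\to X$. Indeed, Theorem~\ref{Thm:Frob} gives
\[
\rho\tau=\rho(\mu\delta\iota\otimes1)=1
\qquad\text{and}\qquad
\tau\rho=(1\otimes\rho)(\delta\otimes1)=(\mu\otimes1)(1\otimes\tau).
\]
Thus $(X,\rho)$ is a retract of $E\bar X$. The corresponding idempotent comes from $\MM(H)$ and splits there, so $E$ is essentially surjective.

Now let $\MM$ be braided. The right action $\mu_{\Unit,Y}\,\sigma^{-1}$ of $A$ on $EY$ equals $\mu_{Y,\Unit}$, as we see by testing with~$p$. By Theorem~\ref{Thm:Frob}, the diagram
\[
\xymatrix@C=34pt{
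i_*Y\otimes A\otimes i_*Y'\ar@<.5ex>[r]^-{\mu\otimes1}\ar@<-.5ex>[r]_-{1\otimes\mu} &
i_*Y\otimes i_*Y'\ar[r]^-{\mu} & i_*(Y\otimes Y')
}
\]
is a coequalizer, split by $\delta$ and $1\otimes\delta$ and hence preserved by tensoring. So $\mu$ induces isomorphisms $EY\otimes_AEY'\cong E(Y\otimes Y')$. As $\mu$ is associative and $E\Unit=A$, these are $A$-linear and make $E$ strong monoidal. Finally $\mu\beta=i_*(\beta)\mu$, because both sides give $\beta(p\otimes p)$ when tested with~$p$. Therefore $\beta$ descends to $\otimes_A$, and $E$ is braided.
\end{proof}

%------------------------------------------------------------------------------
\section{Ordinary Green functors}
\label{sec:decat}
%------------------------------------------------------------------------------

It remains to put products on the decategorifications of a Mackey 2-functor~$\MM$.

\begin{Rec}
If the values of $\MM$ are essentially small, then $u^*$ and $i_*$ make $G\mapsto\mathrm K_0(\MM(G))$ an ordinary Mackey functor \cite[\S2.5]{BD20}. A \emph{coherent family} in $\MM$ consists of objects $X_G\in\MM(G)$ and isomorphisms $u^*X_G\cong X_H$ for $u\colon H\to G$, compatible with composition and with 2-cells. We treat these as identities. For a coherent family of (co)monoids, they must be (co)monoid maps. Given two coherent families, $G\mapsto\Hom(X_G,Y_G)$ is an ordinary Mackey functor \cite[Thm.\,3.7]{BD24}. Its restrictions are given by $u^*$ and its transfers by
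\[
\tr(g)=\leps\circ i_*g\circ\reta\colon X\to Y\qquad\text{for }g\colon i^*X\to i^*Y .
\]
A \emph{Green functor} is a Mackey functor whose values are rings, whose restrictions are ring maps, and which satisfies $x\cdot\tr(y)=\tr(i^*x\cdot y)$ and $\tr(y)\cdot x=\tr(y\cdot i^*x)$.
\end{Rec}

\begin{Lem}\label{Lem:transfer}
We have $f'\circ\tr(g)\circ f=\tr(i^*f'\circ g\circ i^*f)$ whenever this makes sense. For a pairing satisfying the projection formulas, we also have
\[
f\odot\tr(g)=\tr(i^*f\odot g)\qquad\text{and}\qquad\tr(g)\odot f=\tr(g\odot i^*f).
\]
\end{Lem}

\begin{proof}
The first formula is the naturality of $\reta$ and~$\leps$. Next, let $(Z,s,p)$ be any induction of $i^*X$. Then $\tr(g)=ba$, where $a\colon X\to Z$ and $b\colon Z\to Y$ are determined by $p\circ i^*a=1$ and $i^*b\circ s=g$. Indeed, for the standard induction $a=\reta$ and $b=\leps\circ i_*g$. Every functor $W\odot-$ preserves this description, so $1\odot\tr(g)=\tr(1\odot g)$. Now compose with $f\odot1$ and use the first formula. The other side is symmetric.
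\end{proof}

\begin{Thm}\label{Thm:decat}
Each of the following Mackey functors is a Green functor:
\begin{enumerate}[\rm(a)]
\item $G\mapsto\mathrm K_0(\MM(G))$, for a Green 2-functor with essentially small values.
\item $G\mapsto\End(X_G)$, for a coherent family in any Mackey 2-functor.
\item $G\mapsto\Hom(X_G,Y_G)$ with the product $x\cdot y=m(x\otimes y)n$, for coherent families of comonoids $(X_G,n)$ and of monoids $(Y_G,m)$ in a Green 2-functor.
\end{enumerate}
\end{Thm}

\begin{proof}
Restrictions are ring maps, since $u^*$ preserves all the structure used to define the products and units. The two transfer identities follow in case (a) by taking classes in the projection formulas. In case (b) they are instances of the first formula of Lemma~\ref{Lem:transfer}. In case~(c), the same lemma gives
\[
x\cdot\tr(y)=m\circ\tr(i^*x\otimes y)\circ n=\tr\bigl(i^*m\circ(i^*x\otimes y)\circ i^*n\bigr)=\tr(i^*x\cdot y),
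\]
and symmetrically on the other side.
\end{proof}

\begin{Rem}
The versions for modules in \cite[\S12]{Del22} have the same proof. In (a), use the action of $\MM$ on a module as the pairing. In (b), let endomorphisms act on $\Hom(X_G,Y_G)$ by composition. In (c), replace $m$ by an action and $n$ by a coaction.
\end{Rem}

%------------------------------------------------------------------------------
\begin{thebibliography}{FLP24b}

\bibitem[Bal17]{Bal17}
A.~Balan, \emph{On Hopf adjunctions, Hopf monads and Frobenius-type properties}, Appl. Categ. Structures \textbf{25} (2017); arXiv:1411.2236.

\bibitem[BD20]{BD20}
P.~Balmer and I.~Dell'Ambrogio, \emph{Mackey 2-functors and Mackey 2-motives}, European Mathematical Society, Z\"urich, 2020.

\bibitem[BD24]{BD24}
P.~Balmer and I.~Dell'Ambrogio, \emph{Cohomological Mackey 2-functors}, J. Inst. Math. Jussieu \textbf{23} (2024); arXiv:2103.03974.

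\bibitem[BDS15]{BDS15}
P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Restriction to finite-index subgroups as \'etale extensions in topology, KK-theory and geometry}, Algebr. Geom. Topol. \textbf{15} (2015), 3025--3047.

\bibitem[BLV11]{BLV11}
A.~Brugui\`eres, S.~Lack and A.~Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. \textbf{227} (2011), 745--800.

\bibitem[CLL23]{CLL23}
B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Parametrized stability and the universal property of global spectra}, arXiv:2301.08240.

\bibitem[Del22]{Del22}
I.~Dell'Ambrogio, \emph{Green 2-functors}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2107.09478.

\bibitem[FLP24a]{FLP24a}
J.~Flake, R.~Laugwitz and S.~Posur, \emph{Projection formulas and induced functors on centers of monoidal categories}, arXiv:2402.10094.

\bibitem[FLP24b]{FLP24b}
J.~Flake, R.~Laugwitz and S.~Posur, \emph{Frobenius monoidal functors from ambiadjunctions and their lifts to Drinfeld centers}, arXiv:2410.08702.

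\bibitem[HL13]{HL13}
M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[JS93]{JS93}
A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. \textbf{102} (1993), 20--78.

\bibitem[Kel74]{Kel74}
G.~M. Kelly, \emph{Doctrinal adjunction}, in: Category Seminar, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem[PS12]{PS12}
K.~Ponto and M.~Shulman, \emph{Duality and traces for indexed monoidal categories}, Theory Appl. Categ. \textbf{26} (2012); arXiv:1211.1555.

\bibitem[San22]{San22}
B.~Sanders, \emph{A characterization of finite \'etale morphisms in tensor triangular geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~18.

\bibitem[Shu08]{Shu08}
M.~Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. \textbf{20} (2008); arXiv:0706.1286.

\bibitem[Szl05]{Szl05}
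K.~Szlach\'anyi, \emph{Adjointable monoidal functors and quantum groupoids}, in: Hopf algebras in noncommutative geometry and physics, Lecture Notes in Pure and Appl. Math. 239, Dekker, 2005.

\end{thebibliography}

\end{document}
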